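\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathbb P\mathcal{ML}}
\newcommand{\UE}{\mathcal{UE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{\textbf{Uniform convergence and short laminations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kent and Leininger's theorem that a nonelementary subgroup of the mapping class group is convex cocompact exactly when it is a uniform convergence group on the zero locus of its limit set. We also obtain, by ping-pong, their examples showing that the limit set cannot replace its zero locus.
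\end{abstract}

\section{Introduction}

Farb and Mosher \cite{FM} call a finitely generated subgroup $G$ of the mapping class group $\Mod(S)$ \emph{convex cocompact} if it has a quasiconvex orbit in Teichm\"uller space. Many of the ways to recognize a convex cocompact Kleinian group have counterparts for these groups \cite{shadows,Ham}. The role of the Kleinian limit set is played by the set $\Lambda_G\subset\PML(S)$ of McCarthy and Papadopoulos \cite{MP}.

One Kleinian criterion is purely topological. A group acting on a perfect metrizable compactum is a \emph{uniform convergence group} if its action on distinct triples is properly discontinuous and cocompact. Among nonelementary Kleinian groups, the convex cocompact ones are those that act in this way on their limit sets. Answering a question of Taylor, Kent and Leininger \cite{KL} showed that the literal translation to $\Mod(S)$ is false.

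\begin{theorem}[Kent--Leininger]\label{examples}
Some irreducible free subgroup $G<\Mod(S)$ of rank two fails to be convex cocompact, although $\Lambda_G$ is equivariantly homeomorphic to $\partial G$. In particular, this $G$ is a uniform convergence group on $\Lambda_G$.
\end{theorem}

Their main theorem restores the criterion by passing to the \emph{zero locus}
\[
Z\Lambda_G=\{[\mu]\in\PML(S)\mid i(\lambda,\mu)=0\text{ for some }[\lambda]\in\Lambda_G\}.
\]

\begin{theorem}[Kent--Leininger]\label{main}
A nonelementary subgroup $G<\Mod(S)$ is a uniform convergence group on $Z\Lambda_G$ precisely when it is convex cocompact.
\end{theorem}

We give simpler proofs of both theorems. As in \cite{KL}, a second space of triples is useful. Two laminations \emph{bind} if every nonzero measured lamination has positive intersection number with at least one of them. Put
\[
\Omega=\big\{([\lambda],[\mu],[\nu])\in\PML(S)^3 \,\big|\, \lambda,\mu\text{ bind},\ i(\lambda,\nu)>0,\ i(\mu,\nu)>0\big\}
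\]
and $\Omega_G=\Omega\cap\Lambda_G^3$.

\begin{theorem}\label{omega}
For a nonelementary subgroup $G<\Mod(S)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is convex cocompact.
\item[(b)] $\Omega_G$ is nonempty and the action of $G$ on it is cocompact.
\item[(c)] Every $[\lambda]\in\Lambda_G$ is filling and uniquely ergodic, and the orbit $G\lambda$ accumulates at $0$ in $\ML(S)$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is again from \cite{KL}. There, (b) is shown to make every limit point conical, and convex cocompactness is then quoted from \cite{shadows}. The proof of that quoted theorem uses Rafi's bounded geometry theorem, Minsky's contraction theorem and Masur's asymptotic rays theorem. The converse in \cite{KL} uses Farb and Mosher's embedding of $\partial G$, and the passage to $Z\Lambda_G$ uses the Bowditch--Tukia description of uniform convergence actions. We know of no other proof.

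Condition (c) lets us avoid all of these results. We make a tuple of laminations nearly as short as possible within its $G$--orbit and take a limit. Applied to pairs this gives quasiconvexity, and applied to triples it gives cocompactness. Beyond the basic theory of laminations, quadratic differentials and limit sets, the only input is Masur's criterion for unique ergodicity, on which the original proofs also depend.

\subsection{Outline of the paper}

Section \ref{pdsect} normalizes the triples in $\Omega$ and deduces proper discontinuity. Section \ref{omegasect} contains the minimization argument [Lemma \ref{key}] and the proof of Theorem \ref{omega}. In Section \ref{zerosect}, a single inequality reduces Theorem \ref{main} to Theorem \ref{omega}.

Section \ref{exsect} proves Theorem \ref{examples} without the complex of curves or subsurface projections. The argument works for high powers of any pseudo-Anosov class together with any class that is supported, and pseudo-Anosov, on a connected proper subsurface. For such pairs this confirms an expectation stated in Section 5.2 of \cite{KL}.

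\subsection{Notation and background}

The surface $S$ is oriented, of genus $g$ with $p$ punctures, where $3g+p\geq5$. The group $\Mod(S)$ acts properly discontinuously and isometrically on Teichm\"uller space $\T(S)$, which is a proper metric space. We include $0$ in the space $\ML(S)$ of measured laminations. Convergence in $\ML(S)$ means convergence of the intersection numbers with every simple closed curve \cite{FLP}.

Write $\UE\subset\PML(S)$ for the set of filling, uniquely ergodic classes. Thus $[\lambda]\in\UE$ if and only if the only solutions $\mu$ of $i(\lambda,\mu)=0$ are the multiples of $\lambda$. A point of $\UE$ binds with every other point of $\PML(S)$. Fixed points of pseudo-Anosov classes lie in $\UE$.

\medskip\noindent\textbf{Length.}
Let $\|\lambda\|_x$ be the square root of the extremal length of $\lambda$ at $x\in\T(S)$. It is continuous in $(x,\lambda)$, homogeneous of degree one in $\lambda$, positive for $\lambda\neq0$, and satisfies $\|g\lambda\|_{gx}=\|\lambda\|_x$ for $g\in\Mod(S)$ \cite{Ker}. Fix any basepoint $o$ and abbreviate $\|\lambda\|=\|\lambda\|_o$. The sets $\{\|\lambda\|\le r\}$ are compact, and by \cite{Min}
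\begin{equation}\label{minsky}
i(\lambda,\mu)\le\|\lambda\|\,\|\mu\|.
\end{equation}

\noindent\textbf{Geodesics.}
Let $\Q\subset\ML(S)^2$ be the space of binding pairs with intersection number one. Taking vertical and horizontal laminations is an equivariant homeomorphism from the bundle of unit area quadratic differentials to $\Q$ \cite{GM}. The bundle projection $\pi\colon\Q\to\T(S)$ is continuous and equivariant, with compact fibers. The unit speed geodesics of $\T(S)$ are the paths $\tau_{\lambda,\mu}(t)=\pi(e^t\lambda,e^{-t}\mu)$ with $(\lambda,\mu)\in\Q$. Both laminations of a unit area differential have extremal length one \cite{Ker}, so
\begin{equation}\label{flow}
\|\lambda\|_{\tau_{\lambda,\mu}(t)}=e^{-t}\qquad\text{and}\qquad\|\mu\|_{\tau_{\lambda,\mu}(t)}=e^{t}.
\end{equation}

\noindent\textbf{Masur's criterion} \cite{Mas}\textbf{.}
If there are $t_n\to+\infty$ and $g_n\in\Mod(S)$ such that the points $g_n\tau_{\lambda,\mu}(t_n)$ stay in a compact set, then $[\lambda]\in\UE$.

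\medskip\noindent\textbf{Limit sets} \cite{MP,Iva}\textbf{.}
Of a nonelementary group $G$ we require only that it is not virtually cyclic. Its limit set $\Lambda_G$ is nonempty, closed and invariant. If $G$ is reducible, meaning that it preserves a multicurve, then some curve has zero intersection number with all of $\Lambda_G$. If $G$ is irreducible, then $\Lambda_G$ is perfect, is the unique minimal nonempty closed invariant set, and is the closure of the set of fixed points of pseudo-Anosov elements of $G$.

In particular, $\Lambda_G\subset\UE$ forces $G$ to be irreducible, and so
\begin{equation}\label{triples}
\Lambda_G\subset\UE\ \Longrightarrow\ Z\Lambda_G=\Lambda_G\text{ is perfect and its space of distinct triples is }\Omega_G\neq\emptyset.
\end{equation}

\begin{remark}
Several ideas below come from \cite{KL} (see also \cite{survey}): the map $\Omega\to\T(S)$, the use of triples in which two points collide, the attention to segments in $Z\Lambda_G$, and the type of generators in the examples. Lemma \ref{key} is modeled on the Dirichlet domain arguments for Kleinian groups, as in \cite{BM}. Its middle step adapts the proof of proper discontinuity off $Z\Lambda_G$ in \cite{MP}.

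The second half of (c) is a horospherical condition. Miyachi \cite{Miy} asks whether a subgroup all of whose limit points are horospherical is convex cocompact. Condition (c) assumes unique ergodicity as well, and we make no claim without it.
\end{remark}

\section{Proper discontinuity on $\Omega$}\label{pdsect}

A point $([\lambda],[\mu],[\nu])\in\Omega$ has a unique \emph{normalized} representative $(\hat\lambda,\hat\mu,\hat\nu)\in\ML(S)^3$, in which all three pairwise intersection numbers equal one. Its first entry is
\begin{equation}\label{normal}
\hat\lambda=\sqrt{\frac{i(\mu,\nu)}{i(\lambda,\mu)\,i(\lambda,\nu)}}\ \lambda,
\end{equation}
and the others are given by the symmetric formulas. Normalization is therefore continuous and equivariant.

\begin{proposition}[\cite{KL}]\label{pd}
The action of $\Mod(S)$ on $\Omega$ is properly discontinuous.
\end{proposition}

\begin{proof}
Sending a triple to $\pi(\hat\lambda,\hat\mu)$ is a continuous equivariant map to $\T(S)$, where the action is properly discontinuous.
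\end{proof}

\section{Convex cocompactness I: short laminations}\label{omegasect}

In this section and the next, $G$ is nonelementary. Let $C\subset\ML(S)$ be the cone over $\Lambda_G$, including $0$. It is closed and $G$--invariant. For a tuple $v$ of laminations, let $\|v\|$ be the largest length of an entry.

\begin{lemma}\label{key}
Assume (c) and fix $k\ge2$. Let $v_n=(\lambda_n^1,\dots,\lambda_n^k)\in\ML(S)^k$ satisfy
\[
i(\lambda_n^j,\lambda_n^l)=1\ \text{ for }j\neq l,\qquad \lim_{n\to\infty}\ \inf_{g\in G}\|g\lambda_n^j\|=0\ \text{ for each }j.
\]
Then there are $g_n\in G$ such that a subsequence of $g_nv_n$ converges to a point of $C^k$.
\end{lemma}

\begin{proof}
By \eqref{minsky}, $\|gv_n\|\ge1$ for all $g\in G$. We may therefore replace each $v_n$ by a translate so that $\|gv_n\|\ge\frac12\|v_n\|$ for all $g\in G$. Pass to a subsequence along which $v_n/\|v_n\|$ converges, say to $v=(\lambda^1,\dots,\lambda^k)$. Then
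\begin{equation}\label{reduced}
\|gv\|\ge\tfrac12\qquad\text{for all }g\in G.
\end{equation}

We claim that each $\lambda^j$ lies in $C$. Choose $h_n\in G$ with $h_n^{-1}\lambda_n^j\to0$. By \eqref{triples} there are $\alpha,\beta\in C$ with $i(\alpha,\beta)=1$, and \eqref{minsky} gives $\|h_n\alpha\|\,\|h_n\beta\|\ge1$. After passing to a subsequence and perhaps exchanging $\alpha$ and $\beta$, we have $\|h_n\alpha\|\ge1$ and $h_n\alpha/\|h_n\alpha\|\to\eta\in C\setminus\{0\}$. Now
\[
i(\lambda^j,\eta)=\lim_{n\to\infty}\frac{i(h_n^{-1}\lambda_n^j,\alpha)}{\|v_n\|\,\|h_n\alpha\|}=0.
\]
Since $[\eta]\in\UE$, the lamination $\lambda^j$ is a multiple of $\eta$, which proves the claim.

For $j\ne l$ we have $i(\lambda^j,\lambda^l)=\lim\|v_n\|^{-2}$. If this limit were zero, the entries of $v$ would all be multiples of a single element of $C$, because $\Lambda_G\subset\UE$. By (c), the orbit $Gv$ would then accumulate at $0$, contradicting \eqref{reduced}. So $\|v_n\|$ has a finite limit, and $v_n$ converges to a multiple of $v$.
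\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
\textbf{(c) implies (a).} Suppose that $Go$ is not quasiconvex. Then there are points $x_n$ on geodesic segments $[a_no,b_no]$, with $a_n,b_n\in G$, such that $r_n=\mathrm d(x_n,Go)\to\infty$. Parametrize the $n$th segment by $\tau_{\lambda_n,\mu_n}$, directed toward $b_no$ and with $\tau_{\lambda_n,\mu_n}(0)=x_n$. By \eqref{flow},
\[
\|b_n^{-1}\lambda_n\|=\|\lambda_n\|_{b_no}\le e^{-r_n}\qquad\text{and}\qquad\|a_n^{-1}\mu_n\|=\|\mu_n\|_{a_no}\le e^{-r_n}.
\]
Lemma \ref{key} gives $g_n\in G$ such that $g_n(\lambda_n,\mu_n)$ subconverges in $C^2$. The limiting pair has intersection number one, and so it binds, since $\Lambda_G\subset\UE$. Hence $g_nx_n=\pi(g_n\lambda_n,g_n\mu_n)$ subconverges in $\T(S)$. This is impossible, as $\mathrm d(g_nx_n,o)\ge r_n$.

So $Go$ is $R$--quasiconvex for some $R$. Subdividing the segments $[o,go]$ shows that $G$ is generated by the finitely many elements that move $o$ at most $2R+1$.

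\medskip\noindent\textbf{(c) implies (b).} By \eqref{triples}, $\Omega_G$ is nonempty, and normalization identifies it with the closed set of triples in $C^3$ whose pairwise intersection numbers equal one. Its subsets $\{\|v\|\le n\}$ are thus compact. If the action were not cocompact, there would be normalized triples $v_n$ with $\|gv_n\|>n$ for all $g\in G$. This contradicts Lemma \ref{key}, which applies because all the infima in its statement are zero by (c).

\medskip\noindent\textbf{(b) implies (c).} Since $\Lambda_G$ contains a binding pair, $G$ is irreducible. Given $[\lambda]\in\Lambda_G$, choose fixed points $[\mu]$ and $[\nu_n]$ of pseudo-Anosov elements of $G$ so that $[\lambda],[\mu],[\nu_n]$ are distinct for each $n$, $i(\lambda,\mu)=1$, and $\nu_n\to\lambda$. Then $([\lambda],[\mu],[\nu_n])\in\Omega_G$. By \eqref{normal}, its normalized representative begins with $(e^{t_n}\lambda,e^{-t_n}\mu)$, where
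\[
e^{2t_n}=i(\mu,\nu_n)/i(\lambda,\nu_n)\to\infty.
\]
By cocompactness, there are $g_n\in G$ such that the pairs $g_n(e^{t_n}\lambda,e^{-t_n}\mu)$ stay in a compact subset of $\Q$. Thus $g_n\lambda\to0$, and $[\lambda]\in\UE$ by Masur's criterion.

\medskip\noindent\textbf{(a) implies (c).} Take $o$ so that $Go$ is $R$--quasiconvex, and let $N$ be the closed $R$--neighborhood of $Go$. Consider the compact set
\[
D=\big\{[\lambda]\ \big|\ \tau_{\lambda,\mu}([0,\infty))\subset N\text{ for some }(\lambda,\mu)\in\pi^{-1}(o)\big\}.
\]
For $(\lambda,\mu)$ as in this definition, there are $g_n\in G$ with $y_n=g_n\tau_{\lambda,\mu}(n)$ in the closed $R$--ball about $o$. Masur's criterion gives $[\lambda]\in\UE$. Also $\|g_n\lambda\|_{y_n}=e^{-n}$, so $g_n\lambda\to0$. It is therefore enough to show that $\Lambda_G\subset D$.

Given distinct $h_n\in G$, choose $(\lambda_n,\mu_n)\in\pi^{-1}(o)$ whose ray passes through $h_no$. A subsequence converges to some $(\lambda,\mu)$. The segments $[o,h_no]$ lie in $N$ and their lengths tend to infinity, so $[\lambda]\in D$. This already shows that $G$ is irreducible: with $g_n$ as above, an invariant multicurve $\gamma$ would give $0<i(\lambda,\gamma)=i(g_n\lambda,\gamma)\to0$.

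Now take $h_n=h^n$, where $h\in G$ is pseudo-Anosov with attracting lamination $\eta$. By \eqref{minsky} and \eqref{flow},
\[
i(\lambda_n,\eta)\le\|h^{-n}\lambda_n\|\,\|h^{-n}\eta\|\le\|h^{-n}\eta\|\to0.
\]
Hence $[\eta]=[\lambda]\in D$. Such points $[\eta]$ are dense in $\Lambda_G$, and so $\Lambda_G\subset D$.
\end{proof}

\section{Convex cocompactness II: the zero locus}\label{zerosect}

Mapping classes cannot pull apart two nearby interior points of a segment of laminations. This is all that remains to be proved.

\begin{lemma}\label{segments}
If $G$ acts cocompactly on the space of distinct triples in $Z\Lambda_G$, then $\Lambda_G\subset\UE$.
\end{lemma}

\begin{proof}
Otherwise there are $[\lambda]\in\Lambda_G$ and $[\mu]\ne[\lambda]$ with $i(\lambda,\mu)=0$. The laminations $\nu_t=\lambda+t\mu$, for $t\ge0$, represent distinct points of $Z\Lambda_G$. For $t\ge1$, every mapping class $g$ and every curve $\alpha$,
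\[
i(g\nu_1,\alpha)\le i(g\nu_t,\alpha)\le t\cdot i(g\nu_1,\alpha).
\]
So if $t_n\searrow1$ and $g_n\nu_1/\|g_n\nu_1\|$ converges, then $g_n\nu_{t_n}/\|g_n\nu_1\|$ converges to the same lamination. Hence no sequence of translates of the distinct triples $([\nu_0],[\nu_1],[\nu_{1+1/n}])$ subconverges to a distinct triple, contrary to cocompactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis we have $\Lambda_G\subset\UE$, by Theorem \ref{omega} or by Lemma \ref{segments}. By \eqref{triples}, $Z\Lambda_G$ is then perfect and its space of distinct triples is $\Omega_G\ne\emptyset$. The action on this space is properly discontinuous by Proposition \ref{pd}. By Theorem \ref{omega}, it is cocompact if and only if $G$ is convex cocompact.
\end{proof}

\section{Examples}\label{exsect}

\subsection{Dynamics of the generators}

Let $Y\subset S$ be a connected essential subsurface, possibly $S$ itself. We say that $h\in\Mod(S)$ is \emph{pseudo-Anosov on $Y$} if it has a representative that is the identity outside $Y$ and induces a pseudo-Anosov class of $Y$. There are then $\kappa>1$ and laminations $\lambda_\pm$, each uniquely ergodic and filling $Y$, with $h\lambda_\pm=\kappa^{\pm1}\lambda_\pm$ and $i(\lambda_+,\lambda_-)>0$. We call $\lambda_+$ the attracting lamination of $h$.

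Statements like the next one, and their use in ping-pong, go back to McCarthy \cite{McC} and Ivanov \cite{Iva}. We prove the form that we need.

\begin{lemma}\label{dynamics}
Let $K\subset\PML(S)$ be a compact set on which $i(\,\cdot\,,\lambda_-)$ does not vanish. Then $\|h^n\mu\|/\|\mu\|\to\infty$ and $h^n[\mu]\to[\lambda_+]$ as $n\to\infty$, uniformly for $[\mu]\in K$.
\end{lemma}

\begin{proof}
The function $\psi[\mu]=i(\mu,\lambda_-)/\|\mu\|$ is continuous on $\PML(S)$ and positive on each $h^nK$. The first assertion follows from
\[
\|h^n\mu\|\,\|\lambda_-\|\ge i(h^n\mu,\lambda_-)=\kappa^n\,\psi[\mu]\,\|\mu\|.
\]

Let $L=\bigcap_m\overline{\bigcup_{n\ge m}h^nK}$. This set is compact, $hL=L$, and each neighborhood of $L$ contains $h^nK$ for all large $n$. We must show that $L\subset\{[\lambda_+]\}$.

Let $\eta$ be either $\lambda_+$ or a curve that can be isotoped off $Y$. Then $i(h^n\mu,\eta)\le i(\mu,\eta)$ for $n\geq 0$, so by the first assertion $\eta$ has zero intersection number with all of $L$. Thus each point of $L$ has the form $[a\lambda_++\gamma]$, where $a\ge0$ and $\gamma$ is a weighted sum of components of $\partial Y$. If $\gamma\ne0$, then
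\[
h^{-n}[a\lambda_++\gamma]=[\kappa^{-n}a\lambda_++\gamma]\to[\gamma],
\]
so $L$ contains a point where $\psi$ vanishes. It therefore suffices to show that $\psi>0$ on $L$.

On the open set $U=\{[\mu]\mid \|h\mu\|<\kappa\|\mu\|\}$ we have $\psi\circ h\ge\psi$. Points of $L$ with $a=0$ lie in $U$, since $h\gamma=\gamma$. So there is $\epsilon>0$ with $\psi\circ h>\epsilon$ on the compact set $L\setminus U$. Choose $m$ so that $h^nK\subset U\cup\{\psi\circ h>\epsilon\}$ for $n\ge m$. Then
\[
\psi(h^{n+1}[\mu])\ge\min\{\psi(h^n[\mu]),\epsilon\}\qquad\text{for }n\ge m\text{ and }[\mu]\in K.
\]
By induction, $\psi\ge\min\{\epsilon,\min_{h^mK}\psi\}>0$ on $h^nK$ for all $n\ge m$, and hence on $L$.
\end{proof}

\subsection{The groups and their limit sets}

\begin{theorem}\label{pingpong}
Let $f$ be pseudo-Anosov on $S$, and let $h$ be pseudo-Anosov on a proper subsurface. For all large $m$, the elements $f^m$ and $h^m$ freely generate a group $G$, and there is an equivariant homeomorphism $\partial G\to\Lambda_G$. Each element of $G$ is either pseudo-Anosov or conjugate to a power of $h^m$.
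\end{theorem}

\begin{proof}
Call $f^{\pm1},h^{\pm1}$ \emph{letters}, and let $\lambda_s$ be the attracting lamination of the letter $s$. For $s\ne t$, the laminations $\lambda_s$ and $\lambda_t$ have positive intersection number, and they bind unless $\{s,t\}=\{h,h^{-1}\}$. Both conditions are open, so we can choose compact neighborhoods $P_s$ of the points $[\lambda_s]$ such that the same statements hold for all pairs in $P_s\times P_t$. In particular the $P_s$ are disjoint. By Lemma \ref{dynamics}, after replacing $f$ and $h$ by any sufficiently high powers,
\begin{equation}\label{pp}
s[\mu]\in P_s\quad\text{and}\quad\|s\mu\|\ge2\|\mu\|\qquad\text{whenever }[\mu]\in P_t\text{ and }t\ne s^{-1}.
\end{equation}

Let $F$ be the abstract free group on $f$ and $h$. A point of $\partial F$ is an infinite reduced word $\xi=s_1s_2\cdots$. Put $w_n=s_1\cdots s_n$. By \eqref{pp}, the compact sets $w_nP_{s_{n+1}}$, $n\ge0$, are nested. If $[\lambda]$ lies in their intersection, then \eqref{pp} also gives
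\begin{equation}\label{shrink}
\|w_n^{-1}\lambda\|\le2^{-n}\|\lambda\|.
\end{equation}
We claim that $[\lambda]$ is the only point of the intersection.

\medskip\noindent\textbf{Case 1.} $\xi=wsss\cdots$ with $s=h^{\pm1}$. The intersection is $w\bigcap_ns^nP_s$, which is $\{w[\lambda_s]\}$ by Lemma \ref{dynamics}.

\medskip\noindent\textbf{Case 2.} $s_n=f^{\pm1}$ for infinitely many $n$. Fix $[\mu]\in P_t$ with $t\ne s_1$, scaled so that $i(\lambda,\mu)=1$. By \eqref{pp},
\[
w_n^{-1}([\lambda],[\mu])\in P_{s_{n+1}}\times P_{s_n^{-1}},
\]
and this is a compact set of binding pairs whenever $s_n=f^{\pm1}$. Put $e^{-t_n}=\|w_n^{-1}\lambda\|$, so that $t_n\to\infty$. For those $n$, the pairs $w_n^{-1}(e^{t_n}\lambda,e^{-t_n}\mu)$ have first entry of length one and intersection number one, and so they stay in a compact subset of $\Q$. By Masur's criterion, $[\lambda]\in\UE$. If $[\lambda']$ is also in the intersection, then \eqref{minsky} and \eqref{shrink} give $i(\lambda,\lambda')\le4^{-n}\|\lambda\|\,\|\lambda'\|$ for all $n$. Hence $[\lambda']=[\lambda]$.

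\medskip
Define $\Phi(\xi)=[\lambda]$. Nested compact sets that meet in one point have diameters tending to zero, so $\Phi\colon\partial F\to\PML(S)$ is continuous. The identity $\Phi(s_1s_2\cdots)=s_1\Phi(s_2\cdots)$ shows that $\Phi$ is equivariant. It is injective, because after their common prefix is removed, two distinct words are sent into different sets $P_s$.

Since $F$ acts faithfully on $\partial F$, it follows that $F\to G$ is an isomorphism. So $G$ is nonelementary, and it is irreducible because it contains $f$. The action on $\partial F$ is minimal, so the image of $\Phi$ is a minimal closed invariant set. It is therefore $\Lambda_G$, and $\Phi$ is the required homeomorphism.

Finally, let $w$ be a cyclically reduced word containing $f$ or $f^{-1}$, and let $[\lambda]=\Phi(www\cdots)$. Then $[\lambda]\in\UE$ by Case 2, and $w^{-n}\lambda\to0$ by \eqref{shrink}. For every curve $\gamma$ we thus have $0<i(\lambda,w^n\gamma)\to0$. No positive power of $w$ can fix a curve, so $w$ is pseudo-Anosov.
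\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The surface $S$ properly contains an essential one-holed torus or four-holed sphere, so $f$ and $h$ as in Theorem \ref{pingpong} exist. The limit set of the resulting group $G$ contains $[\lambda_h]$, which does not fill $S$. By Theorem \ref{omega}, $G$ is not convex cocompact. It is a uniform convergence group on $\Lambda_G\cong\partial G$, because the map taking three distinct ends of its Cayley tree to their center is continuous, proper and equivariant.
\end{proof}

\end{document}
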